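\documentclass[12pt]{article}
\title{The structure of interpretable groups in $P$-minimal expansions of $\mathbb{Q}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fs}{\mathfrak{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
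\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We prove a structure theorem for the groups interpretable in an arbitrary $P$-minimal expansion of $\Qq_p$, uniformly in families. Every such group $G$ has interpretable normal subgroups $P \le R$ such that $P$ is virtually a union of pro-$p$ groups of bounded rank, $R/P$ is definable in the value group, and $G/R$ is virtually a semisimple algebraic group. No description of imaginaries is used, and Skolem functions are not assumed. As a consequence, uniformly interpretable finite groups are, up to bounded index, products of a $p$-group and an abelian group, both of bounded rank. We also determine the countable interpretable groups, and prove Johnson's conjecture that zero-dimensional groups over $\Qq_p$ have definable $f$-generics.
\end{abstract}

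\section{Introduction}
An expansion $\cQ$ of the field $\Qq_p$ is \emph{$P$-minimal} if, in every model of its theory, the definable subsets of the line are semialgebraic \cite{HM}. The pure field is an example, and so is the subanalytic structure $\Qq_p^{\mathrm{an}}$ \cite{DHM}. There are three evident sources of interpretable groups in these structures:
\begin{itemize}
\item Pro-$p$ groups of finite rank, their finite quotients, and increasing unions such as $\Qq_p$ and $\Qq_p/\Zz_p$. By du Sautoy \cite{dS}, every pro-$p$ group of finite rank is interpretable in $\Qq_p^{\mathrm{an}}$, together with the family of its finite quotients.
\item Groups definable in the value group, such as $\Zz$ and the family $\Zz/n\Zz$.
\item Semisimple algebraic groups, such as $PGL_n(\Qq_p)$.
\end{itemize}
It is not clear that the list is complete, because interpretable sets are poorly understood. The pure field eliminates imaginaries in the geometric sorts \cite{HMR}, but $\Qq_p^{\mathrm{an}}$ does not \cite{HHM}. Johnson \cite{J-top} constructed a canonical topology on groups interpretable in the pure field, by a method designed to extend to $P$-minimal theories. However, this topology is discrete on zero-dimensional groups. It gives no information about a family such as $SL_2(\Zz/p^n\Zz)$.

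In this paper, we show that every interpretable group is built from the three kinds above, with one layer of each. Recall that a pro-$p$ group has \emph{rank} at most $r$ if all of its closed subgroups are topologically generated by $r$ elements.

\begin{theorem}\label{main}
Let $\cQ$ be any $P$-minimal expansion of $\Qq_p$, and let $(G_t)$ be an interpretable family of groups in $\cQ$. Each $G_t$ is a $p$-adic Lie group in a canonical way. There are $r \in \Nn$ and uniformly interpretable normal subgroups $P_t \le R_t$ of $G_t$ such that:
\begin{enumerate}
\item $P_t$ has a normal subgroup of index at most $r$ which is an increasing union of open pro-$p$ subgroups of rank at most $r$.
\item $R_t/P_t$ is interpretably isomorphic to a group definable in $(\Zz,+,<)$. It has an abelian subgroup of index at most $r$ with $r$ generators.
\item $G_t/R_t$ is interpretably isomorphic to a subgroup of index at most $r$ in $\Aut(\fs_t)$, where $\fs_t$ is a semisimple Lie algebra over $\Qq_p$, possibly zero, whose simple factors are isotropic.
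\end{enumerate}
\end{theorem}

Uniformity means that the subgroups and isomorphisms are given by fixed formulas, with parameters depending on $t$. The theorem therefore also describes the groups interpretable in elementary extensions of $\cQ$. For example, if $G = \Qq_p^2 \rtimes GL_2(\Qq_p)$, then we can take $P = \Qq_p^2 \rtimes \Zz_p^\times$, with $R/P = \Zz$ and $G/R = PGL_2(\Qq_p)$.

\subsection{Application to finite and countable groups}
For compact or discrete groups the top layer disappears, and the middle layer can be lifted to central elements. This yields an analogue of Jordan's theorem on finite linear groups.

\begin{theorem}\label{central}
Let $(G_t)$ be as above. There is $r \in \Nn$ such that every compact or discrete $G_t$ has a subgroup $PA$ of index at most $r$, where $P$ is an increasing union of pro-$p$ groups of rank at most $r$, and $A$ is central in $PA$ and has $r$ generators. In particular, the finite $G_t$ have subgroups of bounded index which are direct products of a $p$-group and an abelian group, both of bounded rank.
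\end{theorem}

An interpretable set in $\cQ$ is zero-dimensional exactly when it is countable. For a single group of this kind we obtain a complete list.

\begin{corollary}\label{countable}
A countable group is isomorphic to a group interpretable in $\cQ$ if and only if it has a subgroup of finite index isomorphic to $\Zz^s \times (\Qq_p/\Zz_p)^r$ for some $r, s \in \Nn$.
\end{corollary}

A group has \emph{definable $f$-generics} (\textit{dfg}) if some global definable type on it has a bounded orbit under translation. Conjecture~9.1 of \cite{J-top} predicts that zero-dimensional definably amenable groups interpretable over $\Qq_p$ have \textit{dfg}. This holds with no amenability assumption, and well beyond the pure field.

\begin{corollary}\label{dfg}
If $\cQ$ has definable Skolem functions, then every zero-dimensional group interpretable over $\cQ$ has \textit{dfg}.
\end{corollary}

\subsection{Relation to prior work}
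For \emph{definable} groups, that is, groups whose underlying set lies in a power of the field, there is a developed theory. Pillay, Yao, and Zhang \cite{PYZ} prove a \textit{dfg}/\textit{fsg} decomposition in $p$-adically closed fields. Zhang \cite{Zhang} extends it to $P$-minimal fields with Skolem functions. Johnson \cite{J-diff} proves generic differentiability and describes $P$-minimal definable groups near the identity. Zero-dimensional definable groups are finite, so our main difficulty does not arise in these papers.

The closest work on \emph{interpretable} groups is by Halevi, Hasson, and Peterzil \cite{HHP1,HHP2}. For $p$-adically closed fields and certain expansions, they construct infinitesimal subgroups, show that infinite groups have unbounded exponent, and show that definably semisimple groups are linear up to finite groups. Theorem~\ref{main} is global and has no semisimplicity hypothesis. It can be compared with the decomposition of abelian groups in ACVF by Hrushovski and Rideau-Kikuchi \cite{HR}, and with the theorem of Macpherson and Tent on NIP profinite groups \cite{MT}.

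Several of our arguments adapt known ideas. Section~\ref{sec-lie} follows \cite{Pillay,J-top,J-diff}. Lemma~\ref{no-growth} is modeled on the weight argument for abelian groups in \cite{HR}. Lemma~\ref{stabilizer} is a stabilizer argument in the style of \cite{Hr,CPT}. Lemma~\ref{prufer} is a multivalued version of the local linearity argument for $K/\Oo$ in \cite{HHP1}. The use of maximal balls in Section~\ref{sec-count} resembles Cluckers' appendix to \cite{HMR}.

\subsection{Outline}
Section~\ref{sec-review} collects facts on $P$-minimality, and Section~\ref{sec-lie} constructs the Lie group structure. Section~\ref{sec-thin} introduces the two classes of groups forming the lower layers of Theorem~\ref{main}. Section~\ref{sec-count} estimates the sizes of finite interpretable sets. The main step is Section~\ref{sec-curves}: finite dp-rank forces products of curves to stop growing, and this produces interpretable normal subgroups. We treat zero-dimensional groups in Section~\ref{sec-zero} and general groups in Section~\ref{sec-general}. The applications are in Section~\ref{sec-app}.

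\subsection{Conventions}
Only countably many formulas matter to any of our statements, so we assume the language is countable. Let $\Mm$ be a non-principal ultrapower of $\cQ$ indexed by $\Nn$, with valuation ring $\Oo$ and value group $\Gamma$. \emph{From now on, ``definable'' means definable with parameters in $\Mm^{\mathrm{eq}}$.} Parameter sets are countable.

We write $\mu$ for the internal Haar measure with $\mu(\Oo^n) = 1$, and $|X|$ for the internal cardinality of a hyperfinite set. Definable hyperfinite sets are called \emph{pseudofinite}. ``Finite'' has its usual meaning. We write $a \lesssim b$ if $a \le Cb$ for some $C \in \Nn$. ``Saturation'' refers to $\aleph_1$-saturation, which holds for all internal sets.

A definable object belongs to a 0-definable family, and we may require all members to share finitely many of its first-order properties. We call this \emph{spreading out}. The members with parameters in $\cQ$, evaluated in $\cQ$, are the \emph{standard fibers}.

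The ball of radius $\gamma$ around $x \in \Oo^n$ is $B_\gamma(x) = \{y : v(y_i - x_i) \ge \gamma \text{ for all } i\}$. It is \emph{large} if $\gamma \in \Nn$. Large balls are 0-definable. A set \emph{splits} a ball if it meets the ball without containing it.

\section{Review of $P$-minimal fields}\label{sec-review}
\begin{fact}\label{basic}
\begin{enumerate}
\item The theory is geometric and dp-minimal, and definable subsets of $\Mm^n$ satisfy the frontier inequality. Definable functions between field sorts are continuous and differentiable near generic points of open sets \cite{HM,CDL,J-diff}.
\item $\Gamma$ is stably embedded and is a pure model of Presburger arithmetic. It has definable choice and eliminates imaginaries \cite{Cl}.
\item Every definable function $\Oo \to \Gamma^m$ is semialgebraic \cite[Theorem~4.1]{DH}.
\end{enumerate}
\end{fact}
Part (3) requires the extreme value property, which holds because $\cQ$ is locally compact. By (3) and semialgebraic cell decomposition, for any definable $\alpha : \Oo \to \Gamma^m$ there are $k \in \Nn$ and \emph{centers} $a_1, \ldots, a_s \in \Oo$ such that, when $y$ is not a center,
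\begin{equation}\label{centers}
\alpha \text{ is constant on } B_{k + d(y)}(y), \qquad \text{where } d(y) = \max_i v(y - a_i).
\end{equation}
In particular, \emph{a definable subset of $\Oo$ splits at most $C$ balls of each radius}, where $C \in \Nn$ is uniform in families.

By (2), definable subsets of $\Gamma^m$ are coded by tuples from $\Gamma$, uniformly in families. A Presburger subset of $\Zz^m$ is a finite union of affine images of sets $\Nn^k$. Thus, if its first coordinate is unbounded above, it contains a \emph{ray} $a + \Nn w$ with $w_1 > 0$.

We use Gagelman's additive dimension on imaginaries \cite{Gag}, reviewed in \cite[Section~2]{J-top}. Field elements algebraic over a set of imaginaries are definable over it, since the pure field codes finite sets and has Skolem functions. For dp-rank and the Baldwin--Saxl theorem, see \cite{Simon}.

\begin{lemma}\label{measure}
Let $h(a) = \sum_{j=1}^l \mu(X^j_a)$, where each $(X^j_a)_a$ is a definable family of subsets of $\Oo^n$.
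\begin{enumerate}
\item $h$ factors through a definable map to some $\Gamma^m$.
\item For all but countably many real $\alpha$, the set $\{a : h(a) < \alpha\}$ is definable, and $h$ omits $[\alpha - \epsilon, \alpha + \epsilon]$ for some real $\epsilon > 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Spread out and work in $\cQ$. Definable choice in $\Gamma$ lets us assume that $a$ is a tuple from the field. By the integration theorem of Cubides Kovacsics and Leenknegt \cite{CL}, valid in every $P$-minimal expansion of $\Qq_p$, the function $h$ belongs to the $\Qq$-algebra generated by the functions $\beta$ and $p^\beta$ with $\beta$ definable and $\Zz$-valued. This gives (1).

The tuple of the relevant $\beta$'s ranges over a Presburger set. After a finite definable partition we can therefore write $h(a) = E(\nu(a))$, where $\nu$ is a definable map to $\Nn^k$, and $E$ is a linear combination of monomials $z^u p^{\langle w, z\rangle}$ which is bounded on all of $\Nn^k$. Considering one variable at a time, boundedness forces each monomial that occurs to satisfy $w_i < 0$ or $w_i = u_i = 0$, for every $i$. So $E$ extends continuously to the countable compact space $(\Nn \cup \{\infty\})^k$. Any $\alpha$ outside the image works, since $E < \alpha$ then defines a clopen set.
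\end{proof}

\subsection{Wide points}
\begin{definition}
A point $x \in \Oo^n$ is \emph{wide} over $A$ if every $A$-definable function $\Oo^n \to \Gamma$ is constant on some large ball around $x$.
\end{definition}
The same then holds for functions to $\Gamma^m$ or $\Gamma \cup \{\infty\}$, and for truth values of formulas.

\begin{lemma}\label{wide}
\begin{enumerate}
\item If $x$ is wide over $A$ and $y$ is wide over $Ax$, then $(x,y)$ is wide over $A$.
\item Every large ball contains a point of $\Zz_p^n$ which is wide over $A$.
\item If $(x,y)$ is wide over $A$, then $y$ is wide over $\acl(Ax)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $\alpha$ over $A$, take a large ball $B \ni y$ on which $\alpha(x,-)$ is constant. Send $x'$ to the constant value of $\alpha(x',-)$ on $B$, or to $\infty$ if there is none. This function is $A$-definable, hence constant on a large ball around $x$.

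(2) For $n = 1$, each function excludes finitely many points of $\Zz_p$ by (\ref{centers}), and there are countably many functions. Now use (1).

(3) Clearly $y$ is wide over $Ax$. Let $\alpha$ be definable over $\acl(Ax)$. Let $r(y')$ be the least $\gamma \ge 0$ such that all conjugates of $\alpha$ over $Ax$ are constant on $B_\gamma(y')$, or $\infty$ if there is none. Then $r$ is $Ax$-definable, so it is constant on a large ball around $y$. This ball contains a point wide over $\acl(Ax)$, so the constant lies in $\Nn$.
\end{proof}

\subsection{Zero-dimensional sets}
\begin{lemma}\label{presentation}
Let $Z$ be zero-dimensional and $A$-definable. There is an $A$-definable surjection $\pi : X \to Z$, with $X \subseteq \Oo^n$, all of whose fibers have non-empty interior.
\end{lemma}
\begin{proof}
Each $e \in Z$ is in $\dcl(Aa)$ for some tuple $a$ from $\Oo$ which is independent over $A$. As $\dim(e/A) = 0$, the tuple remains independent over $Ae$. So $a$ is interior to the fiber over $e$ of an $A$-definable map. By saturation finitely many maps suffice. Add dummy variables and place their domains in disjoint balls.
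\end{proof}
By compactness, the lemma is uniform in families. Let $Z_k$ be the set of $e$ whose fiber contains a ball of radius $k \in \Gamma_{\ge 0}$. These sets are pseudofinite and exhaust $Z$, and every pseudofinite subset lies in one of them. In particular, the standard fibers of $Z$ are countable, and pseudofiniteness is definable in families.

\section{The Lie group structure}\label{sec-lie}
\begin{proposition}\label{chart}
Let $G$ be a definable group of dimension $n$.
\begin{enumerate}
\item There is a definable injection $\iota : \Oo^n \to G$ such that $U_\gamma = \iota(B_\gamma(0))$ is a subgroup for every $\gamma \ge 0$.
\item After spreading out, each standard fiber is a second countable $p$-adic Lie group, and $\iota$ is a homeomorphism onto an open uniform pro-$p$ subgroup $U = U_0$.
\item There is a definable homomorphism $\Ad : G \to GL_n(\Mm)$ whose kernel consists of the elements centralizing some $U_\gamma$.
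\end{enumerate}
\end{proposition}
\begin{proof}
Let $e$ be generic in $G$ over defining parameters $A$, and let $a$ be a field tuple representing it. Extend a basis $a'$ of $a$ over $Ae$ to a basis $a'a''$ over $A$. Then $a''$ has length $n$ and is interdefinable with $e$ over $Aa'$. So there is a definable injection $j$ from a ball in $\Mm^n$ into $G$.

For any such injection, let $\ell_{j,x}$ be the germ at $0$ of $u \mapsto j(x)^{-1} j(x+u)$. Call two germs \emph{equivalent} if they differ by a local homeomorphism which, along with its inverse, is differentiable at $0$. Suppose $j, j'$ are $A$-definable and $(x,y)$ is generic over $A$. Put $e = j(x) j'(y)^{-1}$. Then $x$ and $y$ are interdefinable over $Ae$, and $\dim(x,y/Ae) \ge n$, so both are generic over $Ae$. By generic differentiability, $\ell_{j,x}$ and $\ell_{j',y}$ are equivalent. Comparing with a third generic point, we see that the germs of all injections at all their generic points lie in a single class.

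This class is preserved by conjugation, since $g^{-1} \ell_{j,x} g = \ell_{jg,x}$. It is preserved by inversion, as one sees from the injection $x \mapsto j(x)^{-1}$. For multiplication, take $(x,y,z)$ generic over $A$ and put $h = j(z) (j(x) j(y))^{-1}$. Since $z \in \dcl(Ahxy)$, the pair $(x,y)$ is generic over $Ah$. Hence $h j(x+u) j(y+w) = j(z + m(u,w))$ for a function $m$ which is differentiable near $0$. That is,
\[ \big(j(y)^{-1} \ell_{j,x}(u) j(y)\big) \cdot \ell_{j,y}(w) = \ell_{j,z}(m(u,w)). \]
In the coordinates given by one germ in the class, multiplication, inversion, and each conjugation are therefore continuous near $0$ and differentiable at $0$. Let $\Ad(g)$ be the derivative of conjugation by $g$. After rescaling we obtain $\iota$ such that, for $u, w \in B_\gamma(0)$,
\[ u \cdot w \equiv u + w \quad \text{and} \quad u^{-1} \equiv -u \pmod{B_{\gamma+3}(0)}. \]
This gives (1).

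In a standard fiber, $U$ is a compact group with $[U,U] \le U_3$, and $p$th powers induce isomorphisms $U_k/U_{k+1} \to U_{k+1}/U_{k+2}$. So $U$ is a finitely generated, powerful, torsion-free pro-$p$ group with $U^{p^k} = U_k$. Thus it is uniform \cite[Theorem~4.5]{DDMS}. The coset space $G/U$ is zero-dimensional, hence countable. This gives (2).

For (3), suppose $\Ad(g) = 1$ in a standard fiber. Let $T$ be the action of $g$ on the Lie algebra, let $u \in U$, and put $w = u^{p^k}$. As $k \to \infty$, the element $g w g^{-1} w^{-1}$ has logarithm $p^k (T-1) \log u$, up to an error of norm $O(p^{-2k})$. Its norm is $o(p^{-k})$ by differentiability. So $T = 1$, and $g$ centralizes an open subgroup. This transfers to $\Mm$, and the converse is clear.
\end{proof}

\begin{remark}
In standard fibers, definable homomorphisms are Borel, hence continuous. In particular the topology does not depend on $\iota$. Definable subgroups are closed, by the frontier inequality in $U$. By the open mapping theorem, definable subgroups and quotients carry the subspace and quotient topologies.
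\end{remark}

\section{Thin groups and elliptic groups}\label{sec-thin}
In the absence of Skolem functions we need multivalued curves.
\begin{definition}
A \emph{curve} in a definable set $Z$ is a definable map $c$ from $\Oo$ to the non-empty finite subsets of $Z$. Its \emph{restrictions} are the curves $y \mapsto c(a + \lambda y)$ with $a, \lambda \in \Oo$. It has \emph{level} $b$ if it is constant on every ball of radius $b$. It is \emph{long} if it is constant on no large ball.
\end{definition}
By saturation, $|c(y)|$ is bounded in any definable family of curves. We write $c(B) = \bigcup_{y \in B} c(y)$. Let $r_c(y)$ be the least $\gamma \ge 0$ such that $c$ is constant on $B_\gamma(y)$, or $\infty$ if there is none.

\begin{remark}\label{radius}
The function $r_c$ is constant on a large ball around a wide point. If $c(\Oo)$ is zero-dimensional, then $r_c$ is not $\infty$ at generic points, so this constant lies in $\Gamma$. If $c$ is also long, then some restriction $c'$ has $r_{c'}$ identically equal to some $\delta > \Nn$.
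\end{remark}

\subsection{Thin groups}
A definable set is \emph{thin} if it has a definable finite-to-one map to some $\Gamma^m$. It is \emph{$\Gamma$-internal} if the map can be taken injective. By saturation and definable choice in $\Gamma$, a set is thin if and only if it lies in $\acl(A\Gamma)$ for some $A$. So subsets, products, and images of thin sets are thin.

\begin{lemma}\label{thin-curves}
A definable set $Z$ is thin if and only if it contains no long curve. Consequently, an extension of thin groups is thin.
\end{lemma}
\begin{proof}
Suppose $Z$ is thin. On a large ball around a wide point, the image of $c(y)$ in $\Gamma^m$ is constant. So $c$ takes finitely many values there, and is constant on a smaller large ball.

Conversely, suppose there are no long curves, and let $c$ be an $A$-definable curve. Apply (\ref{centers}) to $r_c$. The restriction of $c$ to $B_{k + d(y)}(y)$ is not long. By saturation there is $k' \in \Nn$ such that $r_c(y) \le d(y) + k'$ away from the centers. So for each $\gamma$ there are finitely many balls $B_\gamma(y)$ with $r_c(y) = \gamma$, and there are finitely many points with $r_c(y) = \infty$. It follows that $c(y) \subseteq \acl(A, r_c(y))$.

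Each $e \in Z$ is algebraic over the parameters of $Z$ and a tuple from $\Oo$. By the previous paragraph, the coordinates of this tuple can be replaced one at a time by elements of $\Gamma$. So $Z$ is thin.

Finally, if $H$ and $G/H$ are thin, a curve in $G$ maps some large ball into finitely many cosets of $H$. It is then constant on a smaller large ball.
\end{proof}

\begin{fact}[{\cite{OV,Acosta}}]\label{presburger}
A group definable in $\Gamma$ has a definable subgroup of finite index which is definably isomorphic to $\Gamma^s \times O/\Lambda$. Here $O$ is the subgroup of some $\Gamma^l$ generated by a bounded box, and $\Lambda$ is a lattice in $O$ with a definable fundamental domain.
\end{fact}

\begin{lemma}\label{thin-groups}
Let $\Theta$ be a thin group.
\begin{enumerate}
\item There is a finite normal subgroup $F$ such that $\Theta/F$ is $\Gamma$-internal.
\item After spreading out, the standard fibers of $\Theta$ have a bounded number of generators. Moreover $\Theta$ has a definable abelian subgroup of finite index.
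\item If $\Theta$ lies in a family whose standard fibers are finite, and the prime-to-$p$ parts of their orders are bounded, then $\Theta$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use B.~H.~Neumann's argument with an orbit of maximal size. It suffices to work in a monster model. Let $\Sigma$ be its automorphism group over $A\Gamma$. The orbits of $\Sigma$ on $\Theta$ have bounded finite size. Add finitely many parameters to $A$ so that the largest orbit size $m$ is as small as possible.

Given $x_1, \ldots, x_s \in \Theta$, their pointwise stabilizer in $\Sigma$ has an orbit $\Omega$ of size $m$. Then $\Omega$ and each $x_i \Omega$ are full $\Sigma$-orbits. So $x_i^{-1} \sigma(x_i) \Omega = \Omega$ for all $\sigma \in \Sigma$, and these elements $x_i^{-1}\sigma(x_i)$ generate a group of order at most $m$. Hence the normal subgroup $F = \langle x^{-1} \sigma(x) : x \in \Theta,\ \sigma \in \Sigma \rangle$ is finite. As $\Sigma$ fixes $\Theta/F$ pointwise, stable embeddedness gives $\Theta/F \subseteq \dcl(A\Gamma)$ \cite[Appendix]{CH}. So $\Theta/F$ is $\Gamma$-internal.

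(2) The standard fibers of the group in Fact~\ref{presburger} are generated by the images of the unit vectors. This bounds the number of generators of $\Theta$, and of the preimage $H \le \Theta$ of that group. Conjugacy classes in $H$ have size at most $|F|$, so $Z(H)$ has bounded index in the standard fibers.

(3) The standard fibers of $\Theta/F$ are in bijection with the members of a Presburger family of finite sets. Their orders are a piecewise quasi-polynomial function of the parameter \cite{Woods}. If the orders were unbounded, they would be given along some ray by a non-constant polynomial. Such a polynomial cannot take all its values in a set $\{a p^j : a \le C,\ j \in \Nn\}$.
\end{proof}

\subsection{Elliptic groups}
\begin{definition}
A definable group is \emph{elliptic} if it can be spread out so that, for some $m \in \Nn$, the following holds in every standard fiber: each compact subset lies in a compact subgroup, and each compact subgroup has a pro-$p$ subgroup of index at most $m$. A group is \emph{elliptic-by-thin} if it has a definable elliptic normal subgroup with thin quotient.
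\end{definition}
The group $U$ of Proposition~\ref{chart} is elliptic. Elliptic groups are closed under definable subgroups, quotients, and extensions. For extensions this uses Platonov's theorem that the condition on compact subsets is preserved \cite[Section~4.D]{CdH}.

\begin{lemma}\label{normal}
\begin{enumerate}
\item A group which is both elliptic and thin is finite.
\item Let $H$ be an elliptic-by-thin normal subgroup of a definable group $G$. There is an elliptic $P \le H$, normal in $G$, such that $H/P$ is $\Gamma$-internal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The standard fibers are finitely generated and locally finite, so Lemma~\ref{thin-groups}(3) applies.

(2) Take an elliptic normal subgroup $P$ of $H$ with $H/P$ thin. By (1) and saturation, the indices $[P : P \cap P^g]$ for $g \in G$ are bounded. By Baldwin--Saxl, $\bigcap_g P^g$ is a finite intersection, so we can replace $P$ by it. Take $F \le H/P$ as in Lemma~\ref{thin-groups}(1). The intersection of the $G$-conjugates of $F$ is a finite intersection, so it still has a $\Gamma$-internal quotient. Take its preimage.
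\end{proof}

\section{Counting}\label{sec-count}
A \emph{tower of type} $\gamma \in \Gamma_{\ge 0}^n$ is a non-empty definable set $W \subseteq \Oo^n$ with the following property. If $W_i$ is the projection of $W$ to the first $i$ coordinates, then every fiber of $W_i \to W_{i-1}$ is a finite union of balls of radius $\gamma_i$. Write $|\gamma| = \sum_i \gamma_i$. In a definable family of towers the number of balls is bounded, so $p^{-|\gamma|} \le \mu(W) \le C p^{-|\gamma|}$.

The next lemma says that a finite interpretable set can be sampled from a tower, almost evenly.

\begin{lemma}\label{sampling}
Let $Z$ range over an interpretable family of non-empty finite sets in $\cQ$. There are a constant $C$ and, uniformly definably in $Z$, integers $\beta$ and $N \ge 2$, a tower $W$, and a map $\pi : W \to Z$, such that
\[ |Z| \le N^C p^\beta, \qquad \mu(\pi^{-1}(e)) \le N^C p^{-\beta} \mu(W) \quad (e \in Z). \]
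In particular $N^{-C} p^\beta \le |Z| \le N^C p^\beta$.
\end{lemma}
\begin{proof}
Up to a null set, any definable $X \subseteq \Zz_p^n$ is canonically a disjoint union of towers, at most one of each type. Indeed, for each $\delta$, take the maximal balls of radius $\delta$ in the fibers of $X$ over $\Zz_p^{n-1}$. There are boundedly many in each fiber. Then decompose the projection of their union by induction. If $\mu(X) > 0$, let $\beta(X)$ be the least value of $|\gamma|$ that occurs. Summing over types gives, uniformly in families,
\[ p^{-\beta(X)} \le \mu(X) \le C_0 (\beta(X) + 1)^n p^{-\beta(X)}. \]

Take $\pi : X \to Z$ as in Lemma~\ref{presentation}. Let $Z^b = \{e : \beta(\pi^{-1}(e)) = b\}$ and $X^b = \pi^{-1}(Z^b)$. Consider only those $b$ with $Z^b \ne \varnothing$, and let $N - 2$ be the maximum of all the numbers $b$ and $\beta(X^b)$. Then $|Z^b| \le C_0 N^n p^{b - \beta(X^b)}$. Choose the least $b$ maximizing $\beta = b - \beta(X^b)$. Let $W$ be the first tower of $X^b$ with $|\gamma| = \beta(X^b)$, and restrict $\pi$ to $W$. Both inequalities follow.
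\end{proof}

\begin{lemma}\label{chain}
Let $(S_b)_{b \in \Gamma_{\ge 0}}$ be an increasing definable chain of subgroups of a definable group. Suppose $S_0$ and all the indices $[S_{b+1} : S_b]$ are finite. Then $\bigcup_b S_b$ is zero-dimensional and elliptic.
\end{lemma}
\begin{proof}
The indices are bounded, by saturation. Spread out. In standard fibers every $S_b$ is finite, and we must bound the prime-to-$p$ part of its order. The functions $b \mapsto [S_{b+1} : S_b]$ belong to a Presburger family. So there is a fixed $q$ such that, in each fiber, $\Nn$ is a union of boundedly many intervals on which this function has period $q$.

If the prime-to-$p$ parts are unbounded, there is thus an integer $R$, not a power of $p$, for which the condition
\[ [S_{b + (j+1)q} : S_{b + jq}] = R \quad \text{for all } 0 \le j < l \]
holds with $l$ arbitrarily large, as the fiber and $b$ vary. This condition is definable. Apply Lemma~\ref{sampling} to the corresponding sets $S_{b + lq}/S_b$. We get a Presburger set of triples $(l, \beta, N)$, with $l$ unbounded, on which $N^{-C} p^\beta \le R^l \le N^C p^\beta$. Along a ray $a + \Nn w$ with $w_1 > 0$, this gives $R^{w_1} = p^{w_2}$, a contradiction.
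\end{proof}

\section{Subgroups generated by curves}\label{sec-curves}
\begin{proposition}\label{absorb}
Let $\cC$ be a definable family of curves in a definable group $G$, closed under restriction. There are $k \in \Nn$ and an increasing definable chain $(S_b)_{b \in \Gamma_{\ge 0}}$ of normal subgroups such that:
\begin{enumerate}
\item $S_0$ and all the indices $[S_{b+1} : S_b]$ are finite.
\item Every $c \in \cC$ of level $b$ maps some ball of radius $k$ into at most $k$ cosets of $S_b$.
\end{enumerate}
\end{proposition}

Enlarge $\cC$ so that it contains the constant curve $\{1\}$ and is closed under inversion and under left and right translations. Let $m$ bound $|c(y)|$ for $c \in \cC$. Fix $d \ge 1$ such that $G$ is an image of a definable subset of $\Mm^d$. Then $G$ has dp-rank at most $d$.

\subsection{Growth of words}
A \emph{word} of length $n$ and level $b$ is a map
\[ \varphi(x) = c_1(x_1) c_2(x_2) \cdots c_n(x_n) \subseteq G \qquad (x \in \Oo^n), \]
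where the $c_i \in \cC$ have level $b$. The restriction of a word to a ball, rescaled to $\Oo^n$, is again a word of level $b$. The \emph{fiber} of $e \in \varphi(\Oo^n)$ is $\{x : e \in \varphi(x)\}$. Let $f$ be the least measure of a fiber, and let $Y(\varphi)$ be the set of $e$ whose fiber has measure $f$.

Call $\varphi$ \emph{flat} if the fibers of measure $f$ cover $\Oo^n$. This is an internal condition. The measures of all the fibers sum to at most $m^n$. So for flat $\varphi$ and any ball $B$,
\begin{equation}\label{flat}
|\varphi(B)| \ge \mu(B)/f, \qquad 1/f \le |Y(\varphi)| \le |\varphi(\Oo^n)| \le m^n/f.
\end{equation}

\begin{lemma}\label{flatten}
Let $\varphi$ be an $A$-definable word of level $b$, and let $x$ be wide over $A$. For all sufficiently large $k \in \Nn$, the restriction $\psi$ of $\varphi$ to $B_k(x)$ is flat, and $Y(\psi)$ is definable.
\end{lemma}
\begin{proof}
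For $e \in \varphi(x')$, consider the function $\gamma \mapsto \mu\{y \in B_\gamma(x') : e \in \varphi(y)\}$. By Lemma~\ref{measure}(1), it is determined by a definable function from $\Gamma$ to a power of $\Gamma$, and hence by a code $\kappa(x',e)$ in a power of $\Gamma$. The finite set $\{\kappa(x',e) : e \in \varphi(x')\}$ is also coded in $\Gamma$, so it is constant on $B_k(x)$ for large $k$. Thus the set of measures of the fibers of $\psi$ through a point does not depend on the point. So $\psi$ is flat, and $Y(\psi)$ is defined by specifying finitely many values of $\kappa$.
\end{proof}

Let $\sigma(b)$ be the maximum of $|\varphi(\Oo^d)|$ over flat words of length $d$ and level $b$. It exists because these numbers form an internal set bounded by $(m p^b)^d$.

\begin{lemma}\label{no-growth}
Let $\varphi$ be an $A$-definable word of level $b$ and any length $n$, and let $x$ be wide over $A$. Then $|\varphi(B)| \lesssim \sigma(b)$ for some large ball $B \ni x$.
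\end{lemma}
\begin{proof}
For $n \le d$, use Lemma~\ref{flatten} and pad with the curve $\{1\}$. Let $n > d$. Fixing the $i$th coordinate to be $x_i$ turns $\varphi$ into a finite union of words of length $n - 1$, defined over $\acl(Ax_i)$. By induction and Lemma~\ref{wide}(3), there is a large ball $B \ni x$ such that each set
\[ E_i = \varphi(\{y \in B : y_i = x_i\}) \]
has size $\lesssim \sigma(b)$.

For $e \in G$, let $T_i(e) = \{y_i : y \in B,\ e \in \varphi(y)\}$. For $y \in B$, put
\[ \delta(y) = \max_{e \in \varphi(y)} \ \min_{1 \le i \le n} \ \min\{\gamma \ge 0 : B_\gamma(y_i) \subseteq T_i(e)\}. \]
This is an $A$-definable function to $\Gamma$. So it has a constant value $\delta$ on a large ball $B'$ with $x \in B' \subseteq B$.

Suppose $\delta > \Nn$. Consider the tuples $(e, D_1, \ldots, D_n)$, where each $D_i$ is a ball of radius $\delta - 1$ split by $T_i(e)$. There are finitely many for each $e$, so they form a set of dp-rank at most $d$. But for every $y \in B'$, the tuple of balls $B_{\delta-1}(y_i)$ occurs. So the set projects onto a set containing a product of $n$ infinite definable sets. This contradicts $n > d$.

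Thus $\delta \in \Nn$, and we can shrink $B'$ to have radius at least $\delta$. For each $e \in \varphi(B')$ there is now an $i$ with $x_i \in T_i(e)$. Hence $\varphi(B') \subseteq E_1 \cup \cdots \cup E_n$.
\end{proof}

\subsection{Stabilizers}
Say that a subgroup $S$ is \emph{$(b,k)$-good} if every $c \in \cC$ of level $b$ maps some ball of radius $k$ into at most $k$ right cosets $Sg$. This property is preserved by conjugating $S$, decreasing $b$, and increasing $k$.

\begin{lemma}\label{stabilizer}
For each $b$ there is a definable subgroup $S$ with $|S| \lesssim \sigma(b)$ which is $(b,k)$-good for some $k \in \Nn$.
\end{lemma}
\begin{proof}
Write $\sigma = \sigma(b)$, and let $\varphi$ be a flat word attaining it. By (\ref{flat}), $|\varphi(B)| \gtrsim \sigma$ for every large ball $B$. Apply Lemma~\ref{no-growth} to the word $\varphi(x) \varphi(y)^{-1}$. We obtain large balls $B', B''$ with
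\begin{equation}\label{small-product}
|\varphi(B') \varphi(B'')^{-1}| \lesssim \sigma.
\end{equation}
By Lemma~\ref{flatten}, we may assume that the restriction $\psi$ of $\varphi$ to $B'$ is flat and that $Y = Y(\psi)$ is definable. Let $f$ be its least fiber measure. Then $|Y|$, $1/f$, and $\sigma$ agree up to finite factors. Put
\[ \rho(g) = f \cdot |Y \triangle Yg| = 2 \int_{\Oo^d} |\psi(x) \cap (Y \setminus Yg)| \, d\mu(x). \]
Then $\rho(gh) \le \rho(g) + \rho(h)$ and $\rho(g^{-1}) = \rho(g)$. The integrand is at most $m^d$, so $\rho$ is a finite sum of measures. By Lemma~\ref{measure}(2), there are real numbers $0 < \alpha < 1$ and $\epsilon > 0$ such that $D = \{g : \rho(g) < \alpha\}$ is definable and $\rho$ omits $[\alpha, \alpha + \epsilon]$. The definable subgroup $S = \{g : Dg = D\}$ satisfies
\[ \{g : \rho(g) < \epsilon\} \subseteq S \subseteq D. \]
For $g \in D$ we have $|Y \cap Yg| \ge |Y|/2$, while $\sum_g |Y \cap Yg| = |Y|^2$. So $|S| \le 2|Y| \lesssim \sigma$.

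By (\ref{small-product}), the sets $Yg$ with $g \in \varphi(B'')^{-1}$ lie in a common set of size $\lesssim 1/f$. They form a family of finite VC dimension, by NIP. The packing lemma \cite{Haussler} says that such a family of subsets of a finite set has an $\eta$-net for normalized symmetric difference, of size bounded in terms of $\eta$ and the dimension. So there are finitely many $g_j$ such that each $g \in \varphi(B'')^{-1}$ has $\rho(g g_j^{-1}) < \epsilon$ for some $j$. Therefore $\varphi(B'')$ lies in finitely many left cosets of $S$.

Now let $c \in \cC$ have level $b$. Apply Lemma~\ref{no-growth} to $\varphi(y) c(z)$ at a wide point with $y \in B''$. We obtain large balls $V \subseteq B''$ and $V' \subseteq \Oo$ with $|\varphi(V) c(V')| \lesssim \sigma$. The set $\varphi(V)$ has a subset $X$ of size $\gtrsim \sigma$ inside one left coset of $S$. The sets $Xh$ are disjoint for $h$ in distinct right cosets of $S$. So $c(V')$ meets only finitely many right cosets. By saturation, one $k$ works for all $c$.
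\end{proof}

\begin{proof}[Proof (of Proposition~\ref{absorb})]
By saturation, there are $k, C \in \Nn$ and a single definable family $\mathcal{S}$ of subgroups such that, for every $b$, some member is $(b,k)$-good and has order at most $C\sigma(b)$. We may assume $\mathcal{S}$ is closed under conjugation. Let $S_b$ be the intersection of all $(b,k)$-good members of $\mathcal{S}$. This is an increasing definable chain of normal subgroups with $|S_b| \le C\sigma(b)$.

One of the groups being intersected is pseudofinite. By Baldwin--Saxl and transfer, $S_b$ is the intersection of $w$ of them, for a fixed $w \in \Nn$. Restricting a curve $w$ times in succession shows that $S_b$ is $(b,k')$-good for $k' = \max(wk, k^w)$. This proves (2).

If $c$ has level $b + 1$, then $c(py)$ has level $b$. So $S_b$ is also $(b+1, k'+1)$-good. As $S_b$ is normal, every word of level $b + 1$ maps some large ball into finitely many cosets of $S_b$. By (\ref{flat}), $\sigma(b+1) \lesssim |S_b|$. Hence $[S_{b+1} : S_b]$ is finite. Finally, $S_0$ is finite because $\sigma(0) \le m^d$.
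\end{proof}

Say that $X \subseteq \Oo^n$ is \emph{$\gamma$-thick} if
\[ \exists D_1 \ \forall x_1 \in D_1 \ \cdots \ \exists D_n \ \forall x_n \in D_n \quad x \in X, \]
where $D_i$ ranges over balls of radius $\gamma_i$. This is a first-order condition, and it implies $\mu(X) \ge p^{-|\gamma|}$. We write $\gamma + k$ for $(\gamma_i + k)_i$.

\begin{corollary}\label{towers}
Consider a definable family of maps $\pi$, each from a tower $W \subseteq \Oo^n$ to the non-empty finite subsets of $G$, and each with zero-dimensional image. There are $k \in \Nn$ and a zero-dimensional elliptic normal subgroup $P$ with the following property. For each $\pi$, with $W$ of type $\gamma$, there is a coset $gP$ such that $\{x \in W : \pi(x) \cap gP \ne \varnothing\}$ is $(\gamma + k)$-thick.
\end{corollary}
\begin{proof}
Use induction on $n$, the case $n = 0$ being trivial. Apply Proposition~\ref{absorb} to the curves $y \mapsto \pi(u, a + \lambda y)$, where $a + \lambda\Oo$ lies in the fiber of $W$ over $u \in W_{n-1}$. The group $P' = \bigcup_b S_b$ is zero-dimensional and elliptic, by Lemma~\ref{chain}. By Remark~\ref{radius}, each curve has some level on a large ball. So it maps a large ball into finitely many cosets of $P'$, and is constant modulo $P'$ on a smaller large ball. By saturation, the last ball can be given a fixed radius $k$.

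For $u \in W_{n-1}$, let $\pi'(u)$ be the set of cosets of $P'$ which meet $\pi(u,y)$ for all $y$ in some ball of radius $\gamma_n + k$ in the fiber over $u$. This set is finite and non-empty. Apply the inductive hypothesis to the maps $\pi'$ and the group $G/P'$.
\end{proof}

\section{Zero-dimensional groups}\label{sec-zero}
\subsection{Bounded rank}
Write $T = \Qq_p/\Zz_p$.

\begin{lemma}\label{prufer}
If a zero-dimensional abelian group $G$ is not thin, then there is a non-zero homomorphism of abstract groups $T \to G$.
\end{lemma}
\begin{proof}
By Lemma~\ref{thin-curves} and Remark~\ref{radius}, there is a curve $c$ with $r_c$ identically equal to $\delta > \Nn$. Choose $\lambda$ with $v(\lambda) = \delta$. Apply Proposition~\ref{absorb} to a family containing $c$, and let $D$ be a countable subgroup containing the finite groups $S_j$ for $j \in \Nn$. Let $x \in \Zz_p$ be wide over all these data. Put
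\[ \Lambda = \{(u,e) \in T \times G : e \in c(x + \lambda u)\}. \]
For $j \in \Nn$, the restriction of $c$ to $B_{\delta-j-k}(x)$ has level $j + k$. So some ball of radius $\delta - j$ inside it is mapped into at most $k$ cosets of $S_{j+k}$. By wideness, the same holds for $B_{\delta-j}(x)$. Thus $\Lambda$ meets at most $k$ cosets of $T \times D$.

For $z = (u,e) \in \Lambda$, let $\Lambda_z = (\Lambda - z) \cap (T \times D)$. For fixed $u$, there are at most $m$ such sets, where $m$ bounds $|c(y)|$. The collection of their traces on any given finite subset of $T \times D$ is determined by a definable property of $x + \lambda u$. By wideness it does not depend on $u$. So there are at most $m$ sets $\Lambda_z$ altogether.

Consequently, for each coset $Q$ of $T \times D$ meeting $\Lambda$, the set $\Lambda \cap Q$ is a finite union of cosets of its stabilizer $H_Q \le T \times D$. Each $H_Q$ meets $0 \times D$ in a finite group, since $c$ has finite values. Suppose every infinite $H_Q$ contains $T \times 0$. Then $c(x + \lambda u)$ is the same for all but finitely many $u$. So $c$ is constant on a ball of radius $\delta - 1$, a contradiction.

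Proper subgroups of $T$ are finite. So some infinite $H_Q$ meets both $T \times 0$ and $0 \times D$ in finite groups, and projects onto $T$. Let $l = |H_Q \cap (0 \times D)|$. The rule $u \mapsto lh$ for $(u,h) \in H_Q$ defines a non-zero homomorphism.
\end{proof}

\begin{proposition}\label{rank}
In the standard fibers of any family of groups, the pro-$p$ subgroups have bounded rank.
\end{proposition}
\begin{proof}
Suppose there are finite elementary abelian $p$-subgroups $E$ of unbounded order. By Baldwin--Saxl, their centralizers $C(E)$ are uniformly definable. So are the subgroups $\{g \in Z(C(E)) : g^p = 1\}$, which contain $E$. We get an infinite definable abelian group of exponent $p$ in $\Mm$. It is zero-dimensional by Proposition~\ref{chart}, and therefore elliptic. It is thin by Lemma~\ref{prufer}. This contradicts Lemma~\ref{normal}(1).

So finite abelian $p$-subgroups have rank at most some $s$. Let $V$ be a finite $p$-subgroup, with a maximal abelian normal subgroup $E$. Then $V/E$ embeds in $\Aut(E)$, a section of $GL_s(\Zz_p)$. Thus $V$ has bounded rank.

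Finally, let $V$ be any pro-$p$ subgroup, and let $n$ bound the dimensions in the family. The image of $V$ acting on its Lie algebra embeds in $GL_n(\Zz_p)$. The kernel has an open center, hence a finite derived subgroup. So the kernel is an extension of some $\Zz_p^j$, $j \le n$, by a finite group. All three pieces have bounded rank.
\end{proof}

\begin{corollary}\label{powers}
An elliptic group $P$ has a definable characteristic subgroup of finite index whose standard fibers are increasing unions of open pro-$p$ groups of bounded rank. If $\dim P = 0$, we can also arrange that each of these fibers has a central subgroup $T^j$ of finite index, with $j$ bounded.
\end{corollary}
\begin{proof}
By Proposition~\ref{rank} and \cite[Chapter~3]{DDMS}, there is $e$ such that each compact open subgroup $V$ of a standard fiber has a normal powerful pro-$p$ subgroup $V_1$ of index dividing $e$. The $e$th powers of $V$ lie in $V_1$. They include the $e$th powers of $V_1$, which form an open normal subgroup of bounded index. So the subgroup $V^e$ that they generate is pro-$p$, has bounded index, and is generated in a bounded number of steps. Thus $P^e$ has the first property, and $e$ may be replaced by any multiple.

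A locally finite $p$-group of rank at most $r$ is a Chernikov group: it has a characteristic subgroup $T^j$ of finite index, with $j \le r$ \cite{Robinson}. Periodic subgroups of $\Aut(T^j) = GL_j(\Zz_p)$ have bounded order. So $P^e$ centralizes $T^j$ when $e$ is sufficiently divisible.
\end{proof}

\subsection{The quotient is thin}
\begin{lemma}\label{step}
A zero-dimensional group $G$ has an elliptic normal subgroup $P$ such that, if $P$ is pseudofinite, then $G/P$ is thin.
\end{lemma}
\begin{proof}
Let $(G_l)_{l \in \Gamma_{\ge 0}}$ be the exhaustion by pseudofinite sets from Lemma~\ref{presentation}. After spreading out, Lemma~\ref{sampling} gives maps $\pi_l : W_l \to G_l$ and numbers $\beta_l, N_l$, for the non-empty $G_l$. Take $P$ from Corollary~\ref{towers} for these maps.

Suppose $P$ is pseudofinite and $G/P$ is not thin. Take a curve $c$ in $G/P$ with $|c(y)| \le m$ and with $r_c$ identically equal to $\delta > \Nn$. The preimage of $F = c(\Oo)$ in $G$ is pseudofinite, so it lies in some $G_l$.

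Spread out these data, keeping $\delta$ as a parameter and retaining the thickness condition. In every standard fiber, a fixed positive proportion of $W_l$ maps into one coset of $P$. By Lemma~\ref{sampling}, there is a constant $C_1$ such that
\[ |F| \cdot |P| \le |G_l| \le N_l^{C_1} |P|. \]
On the other hand, each level set of $c$ splits every ball of radius $\delta - 1$ that it meets. So it meets at most $C_2$ such balls, and $c$ has at least $p^{\delta-1}/C_2$ distinct values. Hence
\[ p^{\delta-1} \le C_2 |F|^m \le C_2 N_l^{m C_1}. \]
The pairs $(\delta, N_l)$ occurring in standard fibers form a Presburger set. Its first coordinate is unbounded, because a nonstandard value occurs in $\Mm$. The last inequality fails along a ray.
\end{proof}

\begin{theorem}\label{zero}
Every zero-dimensional group $G$ is elliptic-by-thin.
\end{theorem}
\begin{proof}
Spread out $G$, and let $r$ be the bound from Proposition~\ref{rank}. Put $G^{(0)} = G$ and $G^{(i+1)} = G^{(i)}/P^{(i)}$, with $P^{(i)}$ given by Lemma~\ref{step}. The kernel of $G \to G^{(r+1)}$ is elliptic. By Corollary~\ref{powers}, its standard fibers are finite extensions of groups $T^j$ with $j \le r$. A normal series of such a group has at most $r$ infinite factors. So one of $P^{(0)}, \ldots, P^{(r)}$ is pseudofinite, and the corresponding $G^{(i+1)}$ is thin.
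\end{proof}

\section{Groups of arbitrary dimension}\label{sec-general}
\subsection{The kernel of the adjoint action}
\begin{proposition}\label{kernel}
For any definable group $G$, the group $N = \ker \Ad$ is elliptic-by-thin.
\end{proposition}
\begin{proof}
For $g \in N$, consider the map $\pi_g(u) = \iota(u) g \iota(u)^{-1}$ on the tower $\Oo^n$. Its image is zero-dimensional, since $g$ centralizes some $U_\gamma$. By Corollary~\ref{towers}, there is an elliptic normal subgroup $P$ of $G$ such that each $\pi_g$ is constant modulo $P$ on a definable $(k, \ldots, k)$-thick set. By Lemma~\ref{wide}, this set contains a wide point, and hence a large ball $B$. So $\iota(B)^{-1} \iota(B)$ centralizes $g$ modulo $P$.

Each set $\iota(B)^{-1}\iota(B)$ contains some $U_\gamma$. There are only countably many large balls, so one $\gamma$ works for all of them. Thus $U_\gamma \cap N$ is central in $N$ modulo $P \cap N$. The group $(P \cap N)(U_\gamma \cap N)$ is then an elliptic normal subgroup of $N$ with zero-dimensional quotient. Apply Theorem~\ref{zero}.
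\end{proof}

\begin{remark}
Proposition~\ref{kernel} applies to a subgroup of finite index in any locally abelian group, the class considered in \cite[Section~9.3]{J-top}. Such a group need not have an open normal abelian subgroup, as $(\Qq_p/\Zz_p) \rtimes \Zz_p^\times$ shows.
\end{remark}

Call a definable group \emph{compact} if it can be spread out with compact standard fibers.

\begin{lemma}\label{extension}
Let $H$ be a definable normal subgroup of $G$. If $H$ is elliptic-by-thin and $G/H$ is abelian or compact, then $G$ is elliptic-by-thin.
\end{lemma}
\begin{proof}
By Lemma~\ref{normal}(2), we may assume $H$ is thin. In standard fibers, $H$ is discrete and finitely generated. If $G/H$ is abelian, all commutators lie in $H$, so by continuity each element centralizes an open subgroup. Then $G = \ker\Ad$, and Proposition~\ref{kernel} applies.

Suppose $G/H$ is compact. In a standard fiber, each generator of $H$ has an open centralizer, so $U \cap C_G(H)$ is open. It is normalized by $UH$, which has finite index. Hence the intersection of all conjugates of $U$ is open. In $\Mm$, this intersection is an elliptic normal subgroup with zero-dimensional quotient. Apply Theorem~\ref{zero}.
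\end{proof}

\subsection{Linear groups}
\begin{lemma}\label{linear}
Let $Q \le GL_n(\Mm)$ be definable. There are a semisimple Lie algebra $\fs$ over $\Mm$ with isotropic simple factors, and a definable homomorphism $\theta : Q \to \Aut(\fs)$ whose image has finite index. Moreover $\ker\theta$ has a finite definable subnormal series with abelian or compact factors.
\end{lemma}
\begin{proof}
Let $\mathbf{Q}$ be the identity component of the Zariski closure, and put $Q^0 = Q \cap \mathbf{Q}(\Mm)$. Write the quotient of the Lie algebra of $\mathbf{Q}$ by its radical as a sum $\bigoplus_i \fs_i$ of simple Lie algebras over $\Mm$. By Zariski density, the image $Q_i$ of $Q^0$ in $\Aut(\fs_i)$ is infinite, and every $Q^0$-invariant subspace of $\bigoplus_i \fs_i$ is an ideal. Let $\fs$ be the sum of those $\fs_i$ for which $Q_i$ is unbounded, and let $\theta$ be the action of $Q$ on $\fs$.

The kernel $L$ of $Q^0 \to \prod_i Q_i$ lies in a solvable algebraic group, so it has a definable series with abelian factors. The quotient $(Q^0 \cap \ker\theta)/L$ is a bounded linear group, hence compact. As $Q/Q^0$ is finite, this gives the series for $\ker\theta$.

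Now spread out, and let $H$ be the image of $Q^0$ in $\Aut(\fs)$ in a standard fiber. It is closed, and its Lie algebra is an invariant subspace of $\fs$, hence an ideal. This ideal has non-zero projection to each factor, since infinite definable linear groups have positive dimension. So $H$ is open.

For each factor $\fs_i$ of $\fs$, the group $\Aut(\fs_i)$ is non-compact, so $\fs_i$ is isotropic. The subgroup $S_i^+$ generated by unipotent elements is simple, open, and of finite index \cite[Chapter~I]{Margulis}. Its proper open subgroups are compact \cite{Prasad}. So $Q_i \supseteq S_i^+$. The non-trivial group $H \cap S_i^+$ is normalized by $Q_i$, and therefore equals $S_i^+$. There are finitely many semisimple Lie algebras of each dimension over $\Qq_p$ \cite[III.4]{Serre}. So the index of $H$ in $\Aut(\fs)$ is bounded, and this transfers to $\Mm$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main})]
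Let $G$ be a member of the family with parameter in $\Mm$. Apply Lemma~\ref{linear} to $\Ad(G)$, and let $R = \ker(\theta \circ \Ad)$. By Proposition~\ref{kernel} and repeated use of Lemma~\ref{extension}, $R$ is elliptic-by-thin. By Lemma~\ref{normal}(2), it has an elliptic subgroup $P$, normal in $G$, with $R/P$ $\Gamma$-internal.

Spread out these data. By Proposition~\ref{chart}, Corollary~\ref{powers}, and Lemma~\ref{thin-groups}(2), there is a 0-definable set containing the parameter of $G$ on which the theorem holds for all standard fibers, with fixed formulas and a fixed $r$. By saturation, finitely many such sets cover the parameter space.
\end{proof}

\section{Compact and discrete groups}\label{sec-app}
\begin{proof}[Proof (of Theorem~\ref{central})]
A standard fiber is compact when $G/U$ is finite, and discrete when it has dimension zero. Both conditions are definable. So it suffices to treat a compact or zero-dimensional group $G$ in $\Mm$, and then use saturation as above.

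Here $\fs = 0$, so $G$ is elliptic-by-thin. Take an elliptic normal subgroup $P$ with $G/P$ thin, and shrink it as in Corollary~\ref{powers}. In the compact case, put $X_l = P$ for all $l \in \Gamma_{\ge 0}$. In the zero-dimensional case, let $X_l$ be the union of the $G$-conjugates of the set $P_l$ from Lemma~\ref{presentation}. A standard fiber of $P$ then has finitely many elements of each order, so $X_l$ is finite there.

In both cases, in a standard fiber, $X_l$ generates a normal pro-$p$ group of rank at most some fixed $r$. The automorphisms of a pro-$p$ group of finite rank which are trivial on its Frattini quotient form a pro-$p$ group. So $G/PC_G(X_l)$ has finite standard fibers, whose orders have prime-to-$p$ part at most $|GL_r(\mathbb{F}_p)|$. This quotient is thin, so it is finite by Lemma~\ref{thin-groups}(3). By saturation its order is bounded independently of $l$. Hence $\bigcap_l PC_G(X_l)$ has finite index in $G$.

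This intersection equals $PC_G(P)$. That is clear in the compact case. In the discrete case, a standard fiber of $P$ has finitely many inner automorphisms, so an automorphism which agrees with an inner one on each $X_l$ is inner.

The group $C_G(P)/Z(P)$ is thin. By Lemma~\ref{thin-groups}(2), there is a definable subgroup $C$ of finite index in $C_G(P)$, containing $Z(P)$, with $C/Z(P)$ abelian. Commutators embed $C/Z(C)$ into $\Hom(C/Z(P), Z(P))$. In standard fibers this is a $p$-primary torsion group: either the source is finite and the target is pro-$p$, or the source is finitely generated and the target is a discrete $p$-group. So the standard fibers of the thin group $C/Z(C)$ are finite $p$-groups. By Lemma~\ref{thin-groups}(3), $C/Z(C)$ is finite.

Thus $PZ(C)$ has finite index in $G$, and $Z(C)$ is central in it. In standard fibers, the thin group $PZ(C)/P$ has boundedly many generators. Let $A$ be generated by their lifts to $Z(C)$. If the fiber is finite, $PA$ is the direct product of a $p$-group and the prime-to-$p$ part of $A$.
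\end{proof}

\begin{proof}[Proof (of Corollary~\ref{countable})]
A countable interpretable group is discrete. In Theorem~\ref{central}, $P$ has a subgroup $D \cong T^r$ of finite index. The abelian group $DA$ has finite index, and it is the product of the divisible group $D$ and a finitely generated group.

Conversely, $\Zz^s \times T^r$ is interpretable in the pure field. Each of its automorphisms is interpretable, being given by a matrix over $\Zz$, a matrix over $\Zz_p$, and a homomorphism $\Zz^s \to T^r$ with finite image. So all its finite extensions are interpretable.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{dfg})]
We may pass to definable subgroups of finite index. The divisible subgroup $D$ above is definable, being the set of $e$th powers in $P$ for a suitable $e$. Replace $G$ by the abelian group $DZ(C)$, and then by a multiple of it so that $G/D$ is torsion-free. By Lemma~\ref{thin-groups}(1) and Fact~\ref{presburger}, we may assume $G/D = \Gamma^s$, with everything defined over $\cQ$.

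Suppose $D \ne 0$. Then $D$ is infinite and elliptic, so it is not thin. Thus some $\cQ$-definable family of curves in $D$ has members with $r_c$ constant and arbitrarily large. By Skolem functions, we can choose $c$ and $\lambda$ in the proof of Lemma~\ref{prufer} over $\dcl(\cQ\tau)$, where $\tau \ne 0$ and $v(\tau) > \Nn$. We can take the chain $(S_b)$ over $\cQ$, and use $D(\cQ)$ as the countable subgroup. By $P$-minimality, $\tp(\tau/\cQ)$ is definable. The sets $\Lambda_z \subseteq T \times D(\cQ)$ are traces of sets definable over $\cQ\tau$, so they are definable in $\cQ$. Hence so are their stabilizers and the resulting homomorphism. Thus $D$ contains a definable copy of $\Mm/\Oo$. By induction on $r$, there is a $\cQ$-definable series $0 = D_0 \le \cdots \le D_r = D$ with all factors $\Mm/\Oo$.

Choose $\cQ$-definable maps $f_i : \Mm \to D_i$ lifting $\Mm \to \Mm/\Oo$, and $f : (\Mm^\times)^s \to G$ lifting the valuation. Let $q$ be a global 1-type at infinity. It is definable, and is invariant under addition of constants and under multiplication by constants which are $n$th powers for every $n$. Realize $y \models q^{\otimes s}$, and then $y_r, \ldots, y_1$ in that order, each realizing $q$ over the previous elements.

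The type of $f_i(y_i) + \cdots + f_1(y_1)$ is $D_i$-invariant, by induction on $i$. Indeed, for $g \in D_i$ there is a constant $a$ such that $g + f_i(y_i) = f_i(y_i + a) + h$, where $h \in D_{i-1}$ is definable over $g, a, y_i$, and the remaining sum absorbs $h$. Similarly, if $g \in G$ has divisible image in $\Gamma^s$, then $g + f(y) \in f(ay) + D$ for a tuple $a$ preserving $q^{\otimes s}$. So the definable type of $f(y) + \sum_i f_i(y_i)$ is fixed by all such $g$. They form a subgroup of bounded index.
\end{proof}

\section{Further directions}
Our counting arguments use a model whose underlying field is locally compact. They do not cover $P$-minimal theories without such a model, where one would also need a substitute for the definition of elliptic groups. We do not know whether Skolem functions can be removed from Corollary~\ref{dfg}.

Theorem~\ref{main} identifies the three layers of an interpretable group, but it does not say which extensions of them occur. The layers do not depend on the choice of $\cQ$. This suggests a question: is every group interpretable in a $P$-minimal expansion of $\Qq_p$ isomorphic, as a Lie group, to one interpretable in $\Qq_p^{\mathrm{an}}$?

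\begin{thebibliography}{99}
\bibitem{Acosta} J.~P. Acosta L\'opez, Groups definable in Presburger arithmetic, arXiv:1904.00321.
\bibitem{CH} Z. Chatzidakis and E. Hrushovski, Model theory of difference fields, \emph{Trans. Amer. Math. Soc.} 351 (1999).
\bibitem{Cl} R. Cluckers, Presburger sets and $p$-minimal fields, \emph{J. Symbolic Logic} 68 (2003).
\bibitem{CPT} G. Conant, A. Pillay, and C. Terry, Structure and regularity for subsets of groups with finite VC-dimension, arXiv:1802.04246.
\bibitem{CdH} Y. Cornulier and P. de la Harpe, \emph{Metric geometry of locally compact groups}, EMS, 2016.
\bibitem{CDL} P. Cubides Kovacsics, L. Darni\`ere, and E. Leenknegt, Topological cell decomposition and dimension theory in $P$-minimal fields, \emph{J. Symbolic Logic} 82 (2017).
\bibitem{CL} P. Cubides Kovacsics and E. Leenknegt, Integration and cell decomposition in $P$-minimal structures, \emph{J. Symbolic Logic} 81 (2016).
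\bibitem{DH} L. Darni\`ere and I. Halupczok, Cell decomposition and classification of definable sets in $p$-optimal fields, \emph{J. Symbolic Logic} 82 (2017).
\bibitem{DDMS} J. Dixon, M. du Sautoy, A. Mann, and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.
\bibitem{DHM} L. van den Dries, D. Haskell, and D. Macpherson, One-dimensional $p$-adic subanalytic sets, \emph{J. London Math. Soc.} 59 (1999).
\bibitem{dS} M. du Sautoy, Finitely generated groups, $p$-adic analytic groups and Poincar\'e series, \emph{Ann. of Math.} 137 (1993).
\bibitem{Gag} J. Gagelman, Stability in geometric theories, \emph{Ann. Pure Appl. Logic} 132 (2005).
\bibitem{HHP1} Y. Halevi, A. Hasson, and Y. Peterzil, On groups interpretable in various valued fields, \emph{Selecta Math.} 30 (2024).
\bibitem{HHP2} Y. Halevi, A. Hasson, and Y. Peterzil, Semisimple groups interpretable in various valued fields, arXiv:2309.02727.
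\bibitem{HHM} D. Haskell, E. Hrushovski, and D. Macpherson, Unexpected imaginaries in valued fields with analytic structure, \emph{J. Symbolic Logic} 78 (2013).
\bibitem{HM} D. Haskell and D. Macpherson, A version of o-minimality for the $p$-adics, \emph{J. Symbolic Logic} 62 (1997).
\bibitem{Haussler} D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, \emph{J. Combin. Theory Ser. A} 69 (1995).
\bibitem{Hr} E. Hrushovski, Stable group theory and approximate subgroups, \emph{J. Amer. Math. Soc.} 25 (2012).
\bibitem{HMR} E. Hrushovski, B. Martin, and S. Rideau, Definable equivalence relations and zeta functions of groups, with an appendix by R. Cluckers, \emph{J. Eur. Math. Soc.} 20 (2018).
\bibitem{HR} E. Hrushovski and S. Rideau-Kikuchi, Valued fields, metastable groups, \emph{Selecta Math.} 25 (2019).
\bibitem{J-top} W. Johnson, Topologizing interpretable groups in $p$-adically closed fields, arXiv:2205.00749.
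\bibitem{J-diff} W. Johnson, Generic differentiability and $P$-minimal groups, arXiv:2404.17234.
\bibitem{MT} D. Macpherson and K. Tent, Profinite groups with NIP theory and $p$-adic analytic groups, \emph{Bull. London Math. Soc.} 48 (2016).
\bibitem{Margulis} G. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem{OV} A. Onshuus and M. Vicar\'ia, Definable groups in models of Presburger arithmetic, arXiv:1612.09042.
\bibitem{Pillay} A. Pillay, On fields definable in $\Qq_p$, \emph{Arch. Math. Logic} 29 (1989).
\bibitem{PYZ} A. Pillay, N. Yao, and Z. Zhang, On groups definable in $p$-adically closed fields, arXiv:2601.20565.
\bibitem{Prasad} G. Prasad, Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits, \emph{Bull. Soc. Math. France} 110 (1982).
\bibitem{Robinson} D. J. S. Robinson, \emph{Finiteness conditions and generalized soluble groups}, Parts 1 and 2, Springer, 1972.
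\bibitem{Serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.
\bibitem{Simon} P. Simon, \emph{A guide to NIP theories}, Cambridge University Press, 2015.
\bibitem{Woods} K. Woods, Presburger arithmetic, rational generating functions, and quasi-polynomials, \emph{J. Symbolic Logic} 80 (2015).
\bibitem{Zhang} Z. Zhang, dfg--fsg decompositions and dfg components in $P$-minimal fields with definable Skolem functions, arXiv:2612.36036.
\end{thebibliography}

\end{document}
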